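\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\pere}[1]{\overleftarrow{#1}}
\newcommand{\VRJP}{\operatorname{VRJP}}

\title{A short proof of the phase transition for vertex reinforced jump processes on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vertex reinforced jump process with initial weight $c$ on a Galton--Watson tree with mean $b>1$. Basdevant and Singh found an explicit function $\mu$ such that the process is recurrent if $b\mu(c)\le1$ and transient otherwise. We give a short proof of their theorem, starting from the definition of the process. Bayes' formula shows that the process moves like a random walk among random conductances. Recurrence, including at the critical point, then follows from one moment bound, and transience from the existence of a single ray of finite resistance.
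\end{abstract}

\section{Introduction}

The vertex reinforced jump process is a continuous-time walk $(X(t),t\ge0)$ on a locally finite graph, attracted by the places where it has already stayed. Fix $c>0$ and give each vertex $v$ the weight
\begin{equation}\label{defL}
L(t,v)\defeq c+\int_0^t\un_{\{X(s)=v\}}\,ds.
\end{equation}
Given its trajectory up to time $t$, the walk moves to each neighbor $w$ of $X(t)$ at rate $L(t,w)$. We write $\VRJP(c)$ for this process. On a rooted tree, it always starts from the root.

Davis and Volkov proved that the process is recurrent on $\mathbb{Z}$ \cite{DV02} and that recurrence and transience both occur on regular trees \cite{DV04}. Collevecchio \cite{Col} obtained the transience of the $\VRJP(1)$ on the $3$-ary tree. The exact threshold, for every Galton--Watson tree with finite mean $b>1$, was then found by Basdevant and Singh \cite{BS}.

We know of two proofs of their theorem. The original one encodes the local times by a branching Markov chain. It rests on the results of \cite{DV02,DV04}, on a large deviation estimate for a killed Markov chain and, at the critical point, on a separate percolation argument. The second is due to Chen and Zeng \cite[Sections 2.1 and 3]{CZ}. They turn the problem into one about an electrical network by means of the theorem of Sabot and Tarr\`es \cite{ST15}, which identifies a time change of the VRJP as a mixture of Markov processes governed by a supersymmetric sigma model. They treat the critical case with Biggins' martingale convergence theorem. For transience they refer to the method of Lyons and Pemantle \cite{LP92}, which combines the Chernoff--Cram\'er theorem, quasi-Bernoulli percolation, branching numbers and flows.

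The proof given here uses the same network as \cite{CZ}, but none of these results. It needs only the central limit theorem, the extinction criterion for Galton--Watson processes and the two textbook facts on networks stated in Section~\ref{secnet}.

\begin{theo}[Basdevant and Singh \cite{BS}]\label{main}
Fix $c>0$. Let $m$ be a positive random variable with the inverse Gaussian law
\begin{equation}\label{defm}
\P\{m\in dx\}=\frac{c}{\sqrt{2\pi x^3}}\exp\Bigl(-\frac{c^2(x-1)^2}{2x}\Bigr)\,dx,
\end{equation}
and put
\begin{equation}\label{defmu}
\mu(c)\defeq\inf_{a\in\R}\E[m^a]=\frac{c}{\sqrt{2\pi}}\int_0^\infty x^{-1}\exp\Bigl(-\frac{c^2(x-1)^2}{2x}\Bigr)\,dx.
\end{equation}
For almost every infinite realization of a Galton--Watson tree $\T$ with mean $b\in(1,\infty)$, the $\VRJP(c)$ on $\T$ almost surely visits each vertex
\begin{itemize}
\item infinitely many times, if $b\mu(c)\le1$;
\item finitely many times, if $b\mu(c)>1$.
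\end{itemize}
\end{theo}

The substitution $y=c(x-1)/\sqrt{x}$ gives
\[
\mu(c)=\frac1{\sqrt{2\pi}}\int_\R \frac{e^{-y^2/2}}{\sqrt{1+y^2/(4c^2)}}\,dy,
\]
so $\mu$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$. As in \cite{BS}, the theorem can therefore be read as follows.

\begin{cor}
On almost every infinite realization of $\T$, the $\VRJP(c)$ is recurrent for $c\le\mu^{-1}(1/b)$ and transient for $c>\mu^{-1}(1/b)$.
\end{cor}

Two observations shorten the proof. First, on a tree, the representation by a network can be verified by computing one conditional mean on one edge. This takes place directly on the infinite tree and in the original time scale. Second, as soon as $b\mu(c)>1$, the resistances are summable along some ray, so there is no need to spread a flow over the tree.

The other ideas are borrowed. The representation itself is that of \cite{ST15,CZ}, and its form in the original time scale appears in \cite[Section 5]{ACK}. Densities of VRJP trajectories were used in \cite{ST16,Zeng}, and a self-contained treatment of the representation on general graphs is given in \cite{CoZ}. The Bayesian viewpoint is modeled on that of Diaconis and Rolles \cite{DR} for edge reinforcement. The moment bound in Section~\ref{secrec} is the one in \cite[Theorem 3]{LP92}. Finding a ray through an embedded Galton--Watson process is a classical device for first-birth problems; see \cite{Big} and \cite[Theorem 4]{LP92}. An embedded process is also used in \cite{BS}.

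\section{Preliminary results}

From now on $c$ is fixed and $\mu=\mu(c)$. The root of a tree is denoted by $o$, the height of a vertex $v$ by $|v|$ and its father by $\pere v$. We write $u\le v$ when $u$ lies on the path from $o$ to $v$, endpoints included. A \emph{ray} is an infinite self-avoiding path starting from $o$.

\subsection{The inverse Gaussian law}

For $p,q,x>0$, set
\[
h_{p,q}(x)\defeq x^{-3/2}\exp\Bigl(-\frac12\Bigl(p^2x+\frac{q^2}{x}\Bigr)\Bigr).
\]
Substituting $x=(q/p)e^s$ and using that $\cosh$ is even, we get, for $a\in\R$,
\begin{equation}\label{sym}
\int_0^\infty x^a h_{p,q}(x)\,dx=(q/p)^{a-1/2}\int_\R\cosh\bigl((a-\tfrac12)s\bigr)\,e^{-pq\cosh s}\,ds.
\end{equation}
Comparing $a=1$ with $a=0$ shows that
\begin{equation}\label{mean}
\text{the probability density proportional to $h_{p,q}$ has mean $q/p$.}
\end{equation}
The density of $m$ is proportional to $h_{c,c}$. By \eqref{sym}, $\E[m^a]$ is finite for every $a$ and is smallest at $a=1/2$. Thus $\mu=\E[\sqrt m]$, which is the second equality in \eqref{defmu}.

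\begin{lem}\label{ld}
Let $m_1,m_2,\ldots$ be independent copies of $m$. For all large $n$,
\[
\P\{m_1\cdots m_n\ge2\}\ge\mu^ne^{-\sqrt n}.
\]
\end{lem}

\begin{proof}
The density of $\log m$ is $\mu e^{-s/2}g(s)$, where $g$ is the probability density proportional to $e^{-c^2\cosh s}$. If $S_n$ is a sum of $n$ independent variables with density $g$, then
\[
\P\{m_1\cdots m_n\ge2\}=\mu^n\,\E\bigl[e^{-S_n/2}\un_{\{S_n\ge\log2\}}\bigr]\ge\mu^ne^{-\sqrt n/2}\,\P\{\log2\le S_n\le\sqrt n\}.
\]
As $g$ is symmetric with finite variance, the last probability has a positive limit by the central limit theorem.
\end{proof}

\subsection{VRJP on trees}

Let $T$ be an infinite, locally finite rooted tree and let $A=(A_v,v\ne o)$ be independent copies of $m$. Define
\begin{equation}\label{defC}
W_v\defeq\prod_{o<u\le v}A_u\quad(v\in T),\qquad C_v\defeq W_{\pere v}W_v\quad(v\neq o),
\end{equation}
so that $W_o=1$. We regard $C_v$ as the conductance of the edge $\{\pere v,v\}$. The \emph{network walk} is the Markov chain, started from $o$, which chooses its next edge with probability proportional to the conductance.

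\begin{prop}\label{mix}
The sequence of vertices visited by the $\VRJP(c)$ on $T$ has the law of the network walk, averaged over $A$.
\end{prop}

\begin{proof}
Given $A$, let $Y$ be the process started from $o$ which, when at $u$ at time $t$, jumps to each neighbor $w$ at rate
\[
L(t,u)\,W_w/W_u.
\]
Here $L$ is defined by \eqref{defL} for $Y$. Whatever the time of the jump, $w$ is chosen with probability proportional to $W_uW_w$, so the successive positions of $Y$ form the network walk. It remains to show that $Y$, averaged over $A$, is a $\VRJP(c)$.

Fix a trajectory $\gamma$ on $[0,t]$ which visits $o=x_0,\ldots,x_k=u$ and jumps at times $t_1<\cdots<t_k$. Let $\ell_v$ be the value of $L(t,v)$ for $\gamma$. Given $A$, the density of $\gamma$ with respect to $dt_1\cdots dt_k$ is the product of the rates of its $k$ jumps, times the exponential of minus the integrated total rate. The ratios $W_{x_i}/W_{x_{i-1}}$ telescope, and $\int_0^tL(s,v)\un_{\{\gamma(s)=v\}}\,ds=(\ell_v^2-c^2)/2$. The density is therefore
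\begin{equation}\label{dens}
p_A(\gamma)=\kappa(\gamma)\,W_u\prod_{v\ne o}\exp\Bigl(-\frac12\Bigl((\ell_{\pere v}^2-c^2)A_v+\frac{\ell_v^2-c^2}{A_v}\Bigr)\Bigr),
\end{equation}
where $\kappa(\gamma)=\prod_iL(t_i,x_{i-1})$ does not involve $A$, and all but finitely many factors equal $1$.

The density of following $\gamma$ and then jumping at time $t$ to a neighbor $w$ of $u$ is $p_A(\gamma)\ell_uW_w/W_u$. Average both densities over $A$ and take their quotient. We find that, after $\gamma$, the averaged process jumps to $w$ at rate
\begin{equation}\label{rate}
\frac{\E[p_A(\gamma)\,\ell_uW_w/W_u]}{\E[p_A(\gamma)]}=\ell_u\,\E_\gamma[W_w/W_u],
\end{equation}
where $\P_\gamma$ is the law of $A$ reweighted by $p_A(\gamma)$, that is, its conditional law given $\gamma$.

Since \eqref{dens} factorizes, the $A_v$ are still independent under $\P_\gamma$. Multiplying $h_{c,c}$ by the factor of \eqref{dens} that contains $A_v$, we see that the density of $A_v$ is now proportional to
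\[
x\,h_{\ell_{\pere v},\ell_v}(x)\quad\text{if }v\le u,\qquad\qquad h_{\ell_{\pere v},\ell_v}(x)\quad\text{otherwise.}
\]
If $w$ is a son of $u$, then $W_w/W_u=A_w$ has density proportional to $h_{\ell_u,\ell_w}$. If $w$ is the father of $u$, then $W_w/W_u=1/A_u$ has density proportional to $x^{-3}h_{\ell_w,\ell_u}(1/x)$, which is again $h_{\ell_u,\ell_w}(x)$. In both cases \eqref{mean} gives $\E_\gamma[W_w/W_u]=\ell_w/\ell_u$. So the rate \eqref{rate} equals $\ell_w=L(t,w)$, which is the definition of the $\VRJP(c)$.
\end{proof}

\subsection{Two facts on networks}\label{secnet}

For any positive conductances $(C_v)$ on $T$, the network walk is irreducible. Hence either it a.s.\ visits every vertex infinitely often (recurrence), or it a.s.\ visits every vertex finitely often (transience). We use the Nash-Williams criterion and Rayleigh's monotonicity principle in the following forms \cite[Sections 2.4 and 2.5]{LP16}.
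\begin{itemize}
\item[(a)] If $\sum_{n\ge1}\bigl(\sum_{|v|=n}C_v\bigr)^{-1}=\infty$, the walk is recurrent.
\item[(b)] If some ray $(v_n)_{n\ge0}$ has finite resistance $\sum_{n\ge1}1/C_{v_n}$, the walk is transient.
\end{itemize}

\section{Proof of Theorem \ref{main}}

Let $\nu$ be the offspring law of $\T$, which may charge $0$. Given $\T$, attach independent copies $A_v$ of $m$ to its non-root vertices and define $W$ and $C$ by \eqref{defC}. We write $\mathbb{P}$ and $\mathbb{E}$ for the joint law of $(\T,A)$ and its expectation. By Proposition~\ref{mix} and Fubini's theorem, it is enough to prove that, $\mathbb{P}$-a.s.\ on the event that $\T$ is infinite, the network walk is recurrent if $b\mu\le1$ and transient if $b\mu>1$.

\subsection{Proof of recurrence when $b\mu(c)\le1$}\label{secrec}

Let $\Sigma_n\defeq\sum_{|v|=n}C_v$. The function $x\mapsto x^{1/4}$ is subadditive and $C_v^{1/4}=W_{\pere v}^{1/2}A_v^{1/4}$, so
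\[
\mathbb{E}\bigl[\Sigma_n^{1/4}\bigr]\le\mathbb{E}\Bigl[\sum_{|v|=n}W_{\pere v}^{1/2}A_v^{1/4}\Bigr]=b^n\mu^{n-1}\E[m^{1/4}]\le b\,\E[m^{1/4}].
\]
By Fatou's lemma, $\liminf_n\Sigma_n<\infty$ a.s. Hence $\sum_n1/\Sigma_n=\infty$ a.s.\ on the event that $\T$ is infinite, and (a) gives recurrence.

\subsection{A $0$--$1$ law}

Let $\mathcal{R}$ be the event that $\T$ contains a ray of finite resistance. The next statement is an instance of the usual argument for inherited properties of Galton--Watson trees.

\begin{prop}\label{zeroone}
If $\mathbb{P}\{\mathcal{R}\}>0$, then $\mathcal{R}$ occurs a.s.\ on the event that $\T$ is infinite.
\end{prop}

\begin{proof}
For each son $v$ of the root, consider the subtree rooted at $v$, with its conductances divided by $A_v^2$. Given the number of sons, these networks are independent copies of the whole network, and $\mathcal{R}$ fails if and only if it fails in each of them. Thus $q\defeq1-\mathbb{P}\{\mathcal{R}\}$ satisfies $q=\sum_k\nu(k)q^k$. The only solution of this equation in $[0,1)$ is the extinction probability. So $\mathcal{R}$ has the same probability as the event that $\T$ is infinite, which contains it.
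\end{proof}

\subsection{Proof of transience when $b\mu(c)>1$}

By (b) and Proposition~\ref{zeroone}, we only need to show that $\mathbb{P}\{\mathcal{R}\}>0$. Lemma~\ref{ld} allows us to fix $n$ such that
\begin{equation}\label{block}
b^n\,\P\{m_1\cdots m_n\ge2\}>1.
\end{equation}
Let $K>0$. Call $v$ a \emph{good descendant} of $u$ if $u\le v$, $|v|=|u|+n$,
\[
\frac{W_v}{W_u}\ge2\qquad\text{and}\qquad\sum_{u<w\le v}\frac{W_u^2}{C_w}\le K.
\]
Both conditions are expressed through the variables $(A_w,u<w\le v)$ alone, in a way that does not depend on $u$. Consequently, the root, its good descendants, their good descendants, and so on, form a Galton--Watson process. As $K\to\infty$, the mean of its offspring law increases to the left-hand side of \eqref{block}. Fix $K$ for which this mean exceeds $1$.

With positive probability the process survives. Since each individual has finitely many offspring, there is then an infinite sequence $o=u_0,u_1,\ldots$ in which each term is a good descendant of the previous one. We have $W_{u_k}\ge2^k$, so the ray through these vertices has resistance
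\[
\sum_{k\ge0}\ \sum_{u_k<w\le u_{k+1}}\frac1{C_w}\le\sum_{k\ge0}\frac{K}{W_{u_k}^2}\le K\sum_{k\ge0}4^{-k}<\infty.
\]
Hence $\mathbb{P}\{\mathcal{R}\}>0$, and Theorem~\ref{main} is proved.\qed

\begin{rem}
The proof shows that, almost surely, this network is transient if and only if one of its rays is. That is not true of networks in general: with unit conductances, the binary tree is transient although all its rays are recurrent.
\end{rem}

\begin{rem}
We worked with the successive jumps of $X$ and did not assume that their times tend to infinity. They do, for almost every $\T$. Indeed, an unvisited vertex is entered at rate at most $c$, so a given vertex of height $n$ is reached by time $t$ with probability at most $(ct)^n/n!$. The mean number of vertices visited by time $t$ is thus at most $e^{bct}$, and on a finite set of vertices the jump rates are bounded during $[0,t]$.
\end{rem}

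\end{document}
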